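# EXACT HAUSDORFF AND PACKING MEASURES FOR SLE$_\kappa$

Claude

*Autonomous unpublished manuscript*

We prove that, for all $\kappa<8$, the packing measure of the SLE$_\kappa$ trace in the gauge $r^d(\log\log 1/r)^{1-d}$, $d=1+\kappa/8$, is almost surely a constant multiple of its natural length. We also determine the Hausdorff and packing measures of the trace in every gauge, up to a factor depending only on $\kappa$, and identify the constants for the two exact gauges as large deviation rates. For SLE$_6$, the packing gauge is $r^{7/4}(\log\log 1/r)^{-3/4}$ for the trace and $r^{4/3}(\log\log 1/r)^{-1/3}$ for the boundary.

**Contents.** 0. Introduction. 1. Ingredients. 2. Thin disks. 3. Densities at a typical point. 4. Measures of the trace. 5. Packing measure of the boundary.

**0. Introduction.** Interfaces of critical planar lattice models are described in the scaling limit by Schramm's SLE processes [20]. Chordal SLE$_\kappa$ in the upper half-plane $\mathbb H$ is obtained by solving
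$$\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,$$
where $W/\sqrt\kappa$ is a standard Brownian motion. The domain $H_t$ of $g_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$, where $\gamma$ is a continuous curve tending to infinity, the *trace* [19]. We put $K_t=\mathbb H\setminus H_t$ and also write $\gamma$ for the range of the curve. For $\kappa\ge8$ the trace fills the half-plane. Except in Theorem 4 and its proof, we fix $0<\kappa<8$ and set
$$d=1+\frac\kappa8,\qquad p=\frac1{d-1},\qquad q=\frac2{2-d}.$$

Beffara [2] proved that the SLE$_6$ trace has Hausdorff dimension $7/4$, and later [3] that the dimension is $d$ in general. Lawler and Rezaei [11] showed that the $d$-dimensional Minkowski content of the trace exists. It defines a measure $\mu$ on $\gamma$, the *natural measure*. The $d$-dimensional Hausdorff measure, on the other hand, vanishes [18]. The correct gauge was found recently by OpenAI [17]: for
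$$h(r)=r^d(\log\log 1/r)^{1/q},$$
arcs of the trace have positive and finite $\mathcal H^h$-measure. Zhan then proved that $\mathcal H^h$ restricted to $\gamma$ is a constant multiple of $\mu$ [26], and obtained upper tails with the sharp exponent for $\mu$ [27].

A Hausdorff measure is governed by the disks in which the curve is unusually dense. The dual notion, the packing measure $\mathcal P^\psi$ of Taylor and Tricot [21], is governed by the disks in which it is unusually thin. An exact packing gauge need not exist: Brownian motion has one in dimension three and above [21], but not in the plane [14]. To our knowledge the question has not been settled for SLE. Let
$$\varphi(r)=r^d(\log\log 1/r)^{-1/p}=r^d(\log\log 1/r)^{-\kappa/8}.$$

THEOREM 1. *There is a constant $c_\kappa\in(0,\infty)$ such that, almost surely,*
$$\mathcal P^\varphi(E\cap\gamma)=c_\kappa\,\mu(E)\qquad\text{for every Borel set }E.$$
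*On compact subsets of $\gamma$, the packing premeasure $\mathcal P_0^\varphi$ takes the same value.*

The closest earlier work is that of Holden and Yuan [9]. They proved that $\varphi$ is the exact variation gauge of two-sided whole-plane SLE, and that a crossing of abnormally small content has a stretched exponential cost with exponent $p$. Disjoint disks give disjoint crossings, so finiteness of the packing measure for that variant follows from their theorem. Positivity does not, because a fast crossing produces a thin disk only if the rest of the curve stays out of it. The step-by-step scheme of Section 2 is modeled on theirs.

One can ask for the measure of the trace in an arbitrary gauge $\psi$, which need not be comparable with $h$ or $\varphi$. Put $\psi_n=2^{nd}\psi(2^{-n})$ and
$$c_{\mathcal P}(\psi)=\inf\Big\{A>0:\sum_ne^{-(A/\psi_n)^p}<\infty\Big\},\qquad c_{\mathcal H}(\psi)=\sup\Big\{A>0:\sum_ne^{-(\psi_n/A)^q}<\infty\Big\},$$
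with $\inf\varnothing=\infty$ and $\sup\varnothing=0$.

THEOREM 2. *There is $C=C(\kappa)$ such that, for every gauge $\psi$, almost surely, for every Borel set $E$,*
$$C^{-1}c_{\mathcal P}(\psi)\mu(E)\le\mathcal P^\psi(E\cap\gamma)\le Cc_{\mathcal P}(\psi)\mu(E),$$
$$C^{-1}c_{\mathcal H}(\psi)\mu(E)\le\mathcal H^\psi(E\cap\gamma)\le Cc_{\mathcal H}(\psi)\mu(E).$$
*A coefficient $0$ means that the whole trace has measure zero. A coefficient $\infty$ means that the measure is infinite whenever $\mu(E)>0$; it is then not $\sigma$-finite on any arc.*

No doubling or regularity assumption is made on $\psi$. Since $c_{\mathcal H}(h)=1$ and $c_{\mathcal H}(r^d)=0$, the second line contains the exact gauge of [17] and the result of [18].

The constants for $h$ and $\varphi$ can also be identified. Let
$$U(z,r)=\sup\{\mu(S):z\in S,\ \operatorname{diam}S<r\},\qquad m_r(z)=\frac{\mu(B(z,r))}{r^d},\qquad u_r(z)=\frac{U(z,r)}{r^d}.$$
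Let $P_z^*$ be the law of SLE conditioned to pass through $z$ (Section 1.3), and define
$$\Phi_-(x)=\limsup_{r\to0}P_i^*(m_r(i)\le x),\qquad\Phi_+(x)=\limsup_{r\to0}P_i^*(u_r(i)\ge x),$$
$$\lambda_-=\liminf_{x\to0}x^p\log\frac1{\Phi_-(x)},\qquad\lambda_+=\liminf_{x\to\infty}x^{-q}\log\frac1{\Phi_+(x)}.$$

THEOREM 3. *The rates $\lambda_\pm$ are positive and finite. Almost surely, for $\mu$-almost every $z$,*
$$\liminf_{r\to0}\frac{\mu(B(z,r))}{\varphi(r)}=\lambda_-^{1/p},\qquad\limsup_{r\to0}\frac{U(z,r)}{h(r)}=\lambda_+^{-1/q}.\tag{1}$$
*The restrictions of $\mathcal P^\varphi$ and $\mathcal H^h$ to $\gamma$ are $\lambda_-^{-1/p}\mu$ and $\lambda_+^{1/q}\mu$, respectively.*

For $\kappa>4$ the boundary of the hull is a smaller set than the trace, of dimension $1+2/\kappa$. Duality gives its packing measure.

THEOREM 4. *Let $\kappa>4$, $t>0$ and $\hat\varphi(r)=r^{1+2/\kappa}(\log\log1/r)^{-2/\kappa}$. Almost surely, for every nontrivial compact interval $I\subset\mathbb R\setminus\{W_t\}$ with $g_t^{-1}(I)\subset\mathbb H$, the arc $g_t^{-1}(I)$ of $\partial K_t$ has positive and finite $\mathcal P^{\hat\varphi}$-measure. This measure is $c_{16/\kappa}$ times its $(1+2/\kappa)$-dimensional Minkowski content.*

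The statements about packing measure use none of the recent preprints. Those about Hausdorff measure use the tail bounds of [27], which rest on [17], and the last assertion of Theorem 3 also uses [26]. We do not obtain closed forms for $\lambda_\pm$, and we do not know whether the lower limits defining them are limits.

**1. Ingredients.** Disks $B(z,r)$ are closed, and $F^\rho$ is the closed $\rho$-neighborhood of $F$. We put $\alpha=8/\kappa-1$. The constants $c,C$ may change from line to line and, unless otherwise indicated, depend only on $\kappa$.

1.1. *Hausdorff and packing measures.* A *gauge* is a positive nondecreasing function $\psi$, defined for small $r>0$, with $\psi(0+)=0$. The measure $\mathcal H^\psi(E)$ is the limit as $\rho\to0$ of $\mathcal H^\psi_\rho(E)$, the infimum of $\sum\psi(\operatorname{diam}S_i)$ over covers of $E$ by sets of diameter at most $\rho$.

A *$\rho$-packing* of $E$ is a family of disjoint disks $B(x_i,r_i)$ with $x_i\in E$ and $r_i\le\rho$. Set
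$$\mathcal P_0^\psi(E)=\lim_{\rho\to0}\ \sup_{\rho\text{-packings}}\sum_i\psi(r_i),\qquad\mathcal P^\psi(E)=\inf\Big\{\sum_j\mathcal P_0^\psi(E_j):E\subset\bigcup_jE_j\Big\}.$$
Both $\mathcal H^\psi$ and $\mathcal P^\psi$ are Borel measures. The following density theorems are standard.

LEMMA 1. *Let $\mu$ be a nonatomic Radon measure, $E$ a Borel set and $A>0$.*

(i) *If $\liminf_{r\to0}\mu(B(z,r))/\psi(r)<1/A$ for $\mu$-a.e. $z$, then $\mathcal P^\psi(E)\ge A\mu(E)$.*

(ii) *If, for $\mu$-a.e. $z$, $U(z,2^{1-n})\le\psi(2^{-n})/A$ for all large $n$, then $\mathcal H^\psi(E)\ge A\mu(E)$.*

(iii) *If the restriction of $\mathcal H^h$ to $E$ is locally finite, the function $U$ built from it satisfies $\limsup_{r\to0}U(z,r)/h(r)=1$ for $\mathcal H^h$-a.e. $z\in E$.*

PROOF. For (i), the Besicovitch–Vitali theorem [15, Theorem 2.8] gives, for any set $E'$, a $\rho$-packing of $E'$ which covers $\mu$-almost all of it and satisfies $\psi(r_i)\ge A\mu(B(x_i,r_i))$. Thus $\mathcal P_0^\psi\ge A\mu$ on all sets, and (i) follows by subadditivity. Part (ii) is the mass distribution principle, and (iii) is [6, 2.10.17–18]. □

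LEMMA 2. *If $y_n\ge0$ and $\sum e^{-y_n}=\infty$, then for infinitely many integers $\ell$ there is a finite set $S_\ell$ of at least $e^{\ell/2}$ integers $n\ge\ell$ with $y_n\le\ell$.*

PROOF. Otherwise $\#\{n:y_n\le\ell\}\le e^{\ell/2}+\ell$ for all large $\ell$, and the series converges. □

1.2. *The natural measure.* We use the following facts from [11]; see [25] for the formulation in terms of measures.

The measure $\mu$ is the Minkowski content measure of $\gamma$. It is Radon, nonatomic and carried by $\gamma\cap\mathbb H$. The *natural length* $\mu(\gamma[s,t])$ is additive, and positive for $s<t$. The natural measure of $f(\gamma)$, for a conformal map $f$ on $\mathbb H$, is $f_*(|f'|^d\mu)$. At a stopping time, $\mu$ is the sum of the natural measure of the past and that of the SLE in the remaining domain. Moreover, $E[\mu(\Lambda)^2]<\infty$ for compact $\Lambda\subset\mathbb H$, and
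$$E[\mu(dz)]=G(z)\,dz,\qquad G(z)=c\,(\operatorname{Im}z)^{d-2}(\sin\arg z)^\alpha,$$
where $dz$ is area measure.

For $z\in\mathbb H$, $r\le\operatorname{Im}z$ and real $x\neq0$, we have [1, 3, 11]
$$P(\gamma\cap B(z,r)\ne\varnothing)\asymp r^{2-d}G(z),\qquad P(\gamma\cap B(x,r)\neq\varnothing)\le C(r/|x|)^\alpha.\tag{2}$$

1.3. *Two-sided radial SLE.* A *configuration* consists of a simply connected domain $D$, two prime ends $a\ne b$ and a point $z\in D$. Its *size* is the conformal radius of $D$ seen from $z$. It is conformally equivalent to $(\mathbb D,1,e^{2i\theta},0)$ for a unique *angle* $\theta\in(0,\pi)$.

Two-sided radial SLE is a conformally invariant law $P^*$ on curves from $a$ to $b$ through $z$. Its first arm, from $a$ to $z$, is chordal SLE weighted by the Green function at $z$. The curve then continues as chordal SLE. We write $P_z^*$ for the configuration $(\mathbb H,0,\infty,z)$. *Radial time* $t$ is the moment at which the size of the remaining configuration has been multiplied by $e^{-t}$. We need four known properties.

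(R1) For nonnegative measurable $F$ (see [24, Section 4], and [7] for $\kappa\le4$),
$$E\int F(\gamma,z)\,\mu(dz)=\int_{\mathbb H}E_z^*[F(\gamma,z)]\,G(z)\,dz.$$

(R2) Given the curve up to a finite radial time, the remainder is two-sided radial SLE in the remaining configuration. The reversed curve is two-sided radial SLE from $b$ to $a$; see [24, Section 4], which relies on [16, 22].

(R3) The angle has a density at every positive radial time. There are $t_0$ and a probability measure $\nu$ such that, for every initial angle, its law at any time $t\ge t_0$ lies between $\nu/2$ and $2\nu$ [10, 13].

(R4) There is $\beta>0$ such that, in $\mathbb D$ and for $r<r'\le1/2$, the first arm leaves $B(0,r')$ after reaching $B(0,r)$ with probability at most $C(r/r')^\beta$ [10]. (By (R3) and Koebe's theorem, this estimate for one initial angle implies it uniformly for all angles.)

By (R1) and (R3), the natural measure exists under $P^*$ in every configuration and has the same additivity and covariance properties. It depends only on the range of the curve, so it is unchanged by reversal.

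1.4. *An estimate for conformal images.* We will have to control the curve close to its own past, where the uniformizing map is very irregular. The next lemma does this uniformly in the map. For related uses of (2), see [8]. Let $A_k=\{\zeta\in\mathbb H:2^{k-1}\le|\zeta|\le2^k\}$.

LEMMA 3. *Let $f$ be univalent on $\mathbb H$ and omit $0$. For $k\in\mathbb Z$ put*
$$Y_k(f)=\sup_{\zeta\in\gamma\cap A_k}\Big|\log\frac{|f(\zeta)|}{|f(i2^k)|}\Big|,\qquad Z_k(f)=\int_{A_k}|f'/f|^d\,d\mu.$$
*Then $E[Y_k(f)^2]\le C$ and $E[Z_k(f)]\le C$.*

PROOF. By scaling we may take $k=0$. The map $F=\log f$ is univalent. Its image meets every vertical line in a set of length at most $2\pi$, because $e^F$ is injective. Koebe's theorem therefore gives
$$|F'(\zeta)|\operatorname{Im}\zeta\le C.\tag{3}$$

For $n\ge0$, let $\mathcal Q_n$ be the set of the $2^{n+1}$ dyadic squares of side $2^{-n}$ which tile $[-1,1]\times[2^{-n},2^{1-n}]$. Put $o(Q)=\operatorname{diam}F(Q)$. By distortion, $o(Q)^2$ is comparable to the area of $F(Q)$. By (3), $|F-F(i)|\le C(n+1)$ on these squares, so their images have total area at most $C(n+1)$. Hence
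$$\sum_{Q\in\mathcal Q_n}o(Q)^2\le C(n+1).$$

Call $Q$ *active* if some point of $\gamma\cap A_0$ lies in $Q$ or vertically below it. By (2), a square of $\mathcal Q_n$ is active with probability at most $C2^{-\alpha n}$. Joining $i$ to a point of $\gamma\cap A_0$ by a horizontal and then a vertical segment gives
$$Y_0\le C+\sum_n\Big(\sum_{Q\in\mathcal Q_n\text{ active}}o(Q)^2\Big)^{1/2}.$$
Thus $\|Y_0\|_2\le C+C\sum_n(2^{-\alpha n}(n+1))^{1/2}<\infty$.

On $Q\cap A_0$, for $Q\in\mathcal Q_n$, we have $|F'|\le C2^no(Q)$ and $G\le C2^{-n(d-2+\alpha)}$. By Hölder's inequality,
$$E[Z_0]\le C\sum_n2^{-\alpha n}\sum_{Q\in\mathcal Q_n}o(Q)^d\le C\sum_n2^{-\alpha n}(n+1)^{d/2}2^{n(1-d/2)}.$$
This is finite because $\alpha=(8-\kappa)/\kappa>(8-\kappa)/16=1-d/2$. □

**2. Thin disks.** A straight crossing of the unit disk, made in $N$ steps of size $1/N$, has natural length of order $N^{1-d}$. We show that so little mass costs a factor exponential in $N$, and no more.

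2.1. *The cost of entering a disk.*

LEMMA 4. *There are $c_1\in(0,1)$ and $L<\infty$ with the following property. Suppose that a simply connected domain $D$ contains the interior of $B(z,\rho)$, and that its prime end $a$ is the endpoint of a radius of this disk. Run SLE in $D$ from $a$ to any other prime end. For $w\le\rho/2$, let $\sigma$ be the hitting time of $V=B(z,\rho-w)$. Then*
$$P\big(\sigma<\infty,\ \mu(\gamma[0,\sigma]\cap B(a,Lw))\le c_1w^d\big)\le1-c_1.$$

PROOF. Scale so that $w=1$. Let $v\in V$ be the point of the radius at distance $1$ from $a$, and let $f:\mathbb D\to D$ be conformal with $f(0)=v$ and $f(1)=a$. The conformal radius $|f'(0)|$ lies in $[1,4]$.

We first show that $f^{-1}(V)$ avoids a fixed disk around $1$. Let $J$ be the segment from $a$ to $(a+v)/2$. A curve joining $J$ to $V$ crosses an annulus of ratio $2$ around $a$, so the family of these curves has modulus at most $2\pi/\log2$. By Schwarz's lemma, $f^{-1}(J)$ joins $1$ to a point of $B(0,1/2)$. The set $f^{-1}(V)$ is connected and contains $0$. If it meets $B(1,t)$ with $t<1/2$, every arc $\mathbb D\cap\partial B(1,t')$ with $t<t'<1/2$ meets both sets. The modulus is then at least $\pi^{-1}\log(1/(2t))$. Hence $f^{-1}(V)\cap B(1,t_1)=\varnothing$ for a universal $t_1>0$.

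Let $b'\in\partial\mathbb D$ be the preimage of the target. Map $(\mathbb D,1,b')$ to $(\mathbb H,0,\infty)$. The image of $\mathbb D\setminus B(1,t_1)$ is contained in a disk $B(x,r)$ with $x$ real, where $r/|x|\to0$ as $b'\to1$. By (2), there is $t_2>0$ such that, if $|b'-1|\le t_2$, then $\sigma=\infty$ with probability at least $1/2$.

Suppose now that $|b'-1|>t_2$. The curve in $D$ is the image under $f\circ T$ of an SLE $\tilde\gamma$ in $\mathbb H$, where $T$ belongs to a compact family of Möbius maps from $\mathbb H$ to $\mathbb D$ with $T(0)=1$. There is $t_3>0$ such that all of them send $\mathbb H\cap B(0,t_3)$ into $B(1,t_1)$. Before leaving $B(0,t_3)$, the curve $\tilde\gamma$ almost surely has positive natural length. So, for some $c>0$, with probability at least $1/2$ it has by then put mass at least $c$ on the compact set $B(0,t_3)\cap\{\operatorname{Im}\ge c\}$. On that set Koebe's theorem gives $|(f\circ T)'|\ge c'$ and $|f\circ T-a|\le L$. All this happens before $\sigma$, which proves the lemma. □

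PROPOSITION 1. *For $z\in\mathbb H$, $r\le\operatorname{Im}z$ and $\varepsilon>0$,*
$$P\big(\gamma\cap B(z,r/4)\ne\varnothing,\ \mu(B(z,r))\le\varepsilon r^d\big)\le C(r/\operatorname{Im}z)^{2-d}e^{-c\varepsilon^{-p}}.$$

PROOF. Let $N\ge L+2$ be an integer and $w=r/(4N)$. For $0\le j\le N$, let $\sigma_j$ be the hitting time of $B(z,r/2-jw)$. Let $\xi_j$ be the indicator of the event
$$\{\sigma_{j+1}<\infty,\ \mu(\gamma[\sigma_j,\sigma_{j+1}]\cap B(z,r))\le c_1w^d\}.$$
On $\{\sigma_j<\infty\}$, either the interior of the disk has been swallowed and $\xi_j=0$, or Lemma 4 applies in $H_{\sigma_j}$. (The tip is visited for the first time, so it corresponds to a single prime end.) Hence $E[\xi_j\mid\mathcal F_{\sigma_j}]\le1-c_1$.

If $\sigma_N<\infty$ and $\mu(B(z,r))\le c_1^2Nw^d/2$, then $\sum_{j<N}\xi_j\ge(1-c_1/2)N$. Given $\sigma_0<\infty$, Azuma's inequality bounds the probability of this by $e^{-cN}$. Since $Nw^d=4^{-d}N^{1-d}r^d$, we can take $N=\lfloor c\varepsilon^{-p}\rfloor$ and bound $P(\sigma_0<\infty)$ by (2). If this $N$ is less than $L+2$, the claim follows from (2) alone. □

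COROLLARY 1. *Fix $R\ge1$. For $r\le1$ and $\varepsilon>0$ there is a random variable $N(r,\varepsilon)$ which bounds the size of every family of disjoint disks with centers in $\gamma\cap B(0,R)$, radii in $(r/2,r]$ and masses at most $\varepsilon r^d$, and which satisfies*
$$E[N(r,\varepsilon)]\le C_R\big(r^{-d}e^{-c\varepsilon^{-p}}+r^{-1}\big).$$

PROOF. To each disk attach a point $z\in(r/32)\mathbb Z^2\cap\overline{\mathbb H}$ nearest to its center. The disk contains $B(z,r/4)$, and $\gamma$ meets $B(z,r/16)$. Different disks give different points. Let $N(r,\varepsilon)$ count the grid points of $B(0,R+1)$ for which either $\operatorname{Im}z<r$, or $\gamma$ meets $B(z,r/16)$ and $\mu(B(z,r/4))\le\varepsilon r^d$. There are at most $C_R/r$ points of the first kind. For the others, sum Proposition 1, using $\sum_z(\operatorname{Im}z)^{d-2}\le C_Rr^{-2}$. □

2.2. *Construction of a thin disk.* Let $T_y$ be the first time at which $\gamma$ reaches height $y\ge0$. The domain $D=H_{T_y}-\gamma(T_y)$ contains $\mathbb H$, and the point $0$ corresponds to a single prime end of it.

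LEMMA 5. *There are $c,s_*>0$ and $M\ge1$ such that SLE from $0$ to $\infty$ in any such domain $D$ has the following properties.*

(i) *For every $w>0$, with probability at least $c$, the curve stopped at height $w$ stays in $B(0,Mw)$ and has natural length at most $Mw^d$.*

(ii) *If $x\notin D$, $\operatorname{Im}x\le-1/2$ and $|x|\le2M$, the curve avoids $B(x,s_*)$ with probability at least $1/2$.*

PROOF. By scaling, take $w=1$. Let $f:\mathbb H\to D$ be conformal and fix $0$ and $\infty$, normalized so that $\zeta_0=f^{-1}(2i)$ has modulus $1$. It extends continuously to $\mathbb R$. The curve is $f(\tilde\gamma)$, where $\tilde\gamma$ is an SLE in $\mathbb H$.

*The map.* The branch of the argument on $D$ which takes values in $(0,\pi)$ on $\mathbb H$ takes values in $(-\pi,2\pi)$ on $D$. So $v=\arg f$ is a bounded harmonic function, continuous on $\mathbb R\setminus\{0\}$. Since $\partial D$ lies in the closed lower half-plane, its boundary values belong to $[-\pi,0]\cup[\pi,2\pi]$. By connectedness and the behavior at infinity, they lie in the first interval on $(0,\infty)$ and in the second on $(-\infty,0)$. The maximum principle gives
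$$2\arg\zeta-\pi\le v(\zeta)\le2\arg\zeta.$$
In particular $\arg\zeta_0\in[\pi/4,3\pi/4]$, and $\operatorname{Im}f(iy)\ge0$ for all $y>0$. The Cauchy–Riemann equations and the Poisson formula give
$$y\,\partial_y\log|f(iy)|=\frac1\pi\int_0^\infty(v(-t)-v(t))\frac{2ty^2}{(t^2+y^2)^2}\,dt\in[1,3].$$
By (3), $|f(i)|\asymp1$, and $f$ maps a disk $B(\zeta_0,c)$ into $\{\operatorname{Im}>1\}$. Therefore
$$|f(i2^k)|\le C2^k\quad(k\le0),\qquad c2^k\le|f(i2^k)|\le C8^k\quad(k\ge0).\tag{4}$$

*Proof of* (i). For $\ell\ge1$, let $\mathcal E_\ell$ be the event that, for all $k\in\mathbb Z$, the curve $\tilde\gamma$ satisfies
$$Y_k(f)\le\ell+|k|/4,\qquad Z_k(f)\le\ell e^{|k|/4}.$$
By Lemma 3, $P(\mathcal E_\ell)\ge1-C/\ell$.

By (2), $\tilde\gamma$ hits $B(\zeta_0,c)$ with probability at least some $2c_0>0$. By transience there is a fixed $k_0$ such that, with probability at least $c_0$, it does so before leaving $B(0,2^{k_0})$. Fix $\ell$ so that $P(\mathcal E_\ell)\ge1-c_0/2$. On $\mathcal E_\ell$, (4) gives, for $k\le k_0$,
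$$\sup_{\tilde\gamma\cap A_k}|f|\le C2^ke^{|k|/4}.\tag{5}$$
The natural length of $f(\tilde\gamma\cap A_k)$ is then at most $C(2^ke^{|k|/4})^de^{|k|/4}$, which is summable over $k\le k_0$. Since $\tilde\gamma\cap\mathbb H$ is dense in $\tilde\gamma$, (5) also controls the real points of $\tilde\gamma$. This proves (i).

*Proof of* (ii). Lemma 3 applies to $f-x$ as well. For a fixed large $\ell$, with probability at least $1/2$, the event $\mathcal E_\ell$ holds and $Y_k(f-x)\le\ell+|k|/4$ for all $k$. By (5) there is a fixed $k_1$ such that $|f|\le1/4$, and hence $|f-x|\ge1/4$, on $\tilde\gamma\cap A_k$ for $k\le-k_1$. For $k>-k_1$, we use $\operatorname{Im}f(i2^k)\ge0$ and (4) to get, on $\tilde\gamma\cap A_k$,
$$|f-x|\ge e^{-\ell-|k|/4}\max(1/2,\ c2^k-2M).$$
The right side is bounded below over $k>-k_1$. □

PROPOSITION 2. *For every $N\ge1$, with probability at least $c^N$, the point $x=\gamma(T_{1/2})$ satisfies $|x|\le M$ and $\mu(B(x,s_*))\le MN^{1-d}$.*

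PROOF. Apply Lemma 5(i) with $w=1/N$ at the times $T_0,T_{1/N},\dots,T_{1-1/N}$. With probability at least $c^N$, the arc $\gamma[0,T_1]$ stays in $B(0,M)$ and has natural length at most $MN^{1-d}$. By Lemma 5(ii) at time $T_1$, the rest of the curve then avoids $B(x,s_*)$ with conditional probability at least $1/2$. □

**3. Densities at a typical point.** Under $P^*$, we write $m_s$ and $u_s$ for the densities at the marked point, and $X_s$ for either of them.

3.1. *Comparison of scales.* The errors in the next lemma are multiplicative, so it applies to events of arbitrarily small probability.

LEMMA 6. *For each $\eta\in(0,1]$ there is $\sigma_\eta\in(0,1/4)$ with the following property. Call a radius $\eta$-admissible if it is at most $\sigma_\eta$ times the size of the configuration. For any two configurations, with laws $P^*,\tilde P^*$ and $\eta$-admissible radii $s,s'$, and for all $x>0$,*
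$$P^*(X_s\le x)\le4\tilde P^*(X_{s'}\le(1+\eta)x),\qquad P^*(X_s\ge x)\le4\tilde P^*\Big(X_{s'}\ge\frac x{1+\eta}\Big).$$

PROOF. Choose $\chi\in(1,2]$ with $\chi^{4d}\le1+\eta$. By Koebe's theorem there is $\rho_0<1/16$ such that $f/f'(0)$ is $\chi$-bi-Lipschitz on $B(0,4\rho_0)$, for every univalent $f$ on $\mathbb D$. Put $\sigma_\eta=\rho_0e^{-t_0}/2$.

For $\rho\in\{\chi\rho_0,\rho_0/\chi\}$, run the curve until the size is $s/\rho$. This takes radial time at least $t_0$, and $B(z,s)$ is still untouched. Map the remainder to $\mathbb D$, and denote its densities by $\hat X$. Conformal covariance gives
$$\chi^{-2d}\hat X_{\rho/\chi}\le X_s\le\chi^{2d}\hat X_{\chi\rho}.$$
By (R2) and (R3), the law of the mapped remainder lies between $\Pi/2$ and $2\Pi$, where $\Pi$ is two-sided radial SLE with angle distributed as $\nu$. Using $\rho=\chi\rho_0$ in the first configuration and $\rho=\rho_0/\chi$ in the second, we get
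$$P^*(X_s\le x)\le2\Pi(\hat X_{\rho_0}\le\chi^{2d}x)\le4\tilde P^*(X_{s'}\le\chi^{4d}x).$$
Exchanging the two choices of $\rho$ gives the other inequality. □

Consequently, in every configuration and for every $\eta$-admissible $s$,
$$\begin{aligned}\tfrac14\Phi_-(x/(1+\eta))&\le P^*(m_s\le x)\le4\Phi_-((1+\eta)x),\\ \tfrac14\Phi_+((1+\eta)x)&\le P^*(u_s\ge x)\le4\Phi_+(x/(1+\eta)).\end{aligned}\tag{6}$$

3.2. *The two tails.* We quote two bounds from [27, Theorems 1.1 and 1.3]. For each fixed disk $\Lambda\subset\mathbb H$ there are constants, depending on $\Lambda$, such that for large $x$
$$e^{-Cx^q}\le P(\mu(\Lambda)\ge x)\le e^{-cx^q}.\tag{7}$$
They are used only for $\Phi_+$.

PROPOSITION 3. *We have $e^{-Cx^{-p}}\le\Phi_-(x)\le e^{-cx^{-p}}$ for small $x$, and $e^{-Cx^q}\le\Phi_+(x)\le e^{-cx^q}$ for large $x$. Moreover, $E^*[m_s]\le C$ in every configuration, for every $1$-admissible $s$.*

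PROOF. Let $\Lambda\subset\mathbb H$ be a fixed compact set of positive area, and let $s$ be a fixed radius which is $1$-admissible at all its points. By (R1) and (6),
$$c\,\Phi_-(x/2)\le E\big[\mu\{z\in\Lambda:m_s(z)\le x\}\big]\le C\,\Phi_-(2x),\tag{8}$$
and the analogous bounds hold for $\Phi_+$.

First take $s$ small and $\Lambda=B(i,s/8)$. If some $z\in\Lambda\cap\gamma$ has $m_s(z)\le x$, then $\mu(B(i,s/2))\le xs^d$. Proposition 1 and (8) give the upper bound on $\Phi_-$.

With the same $\Lambda$, if $\mu(\Lambda)\ge xs^d$ then $u_s\ge x$ on all of $\Lambda$. If $u_s\ge x$ somewhere on $\Lambda$, then $\mu(B(i,2s))\ge xs^d$. So (7) gives both bounds on $\Phi_+$.

Integrating Lemma 6 in $x$ and averaging over $\Lambda$ by (R1), we bound $E^*[m_{s'}]$ by $CE[\mu(B(i,2s))^2]<\infty$, for every configuration and $1$-admissible $s'$.

For the lower bound on $\Phi_-$, take $\Lambda=B(0,M+1)\cap\{\operatorname{Im}\ge1/4\}$ and a fixed admissible $s\le\min(s_*/2,1/4)$. Let $x_0=\gamma(T_{1/2})$. By Proposition 1, applied to the points of a fixed finite grid,
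$$P\big(|x_0|\le M,\ \mu(B(x_0,s))\le N^{-d}\big)\le Ce^{-cN^{dp}}.$$
Since $dp>1$, this is negligible compared with the probability in Proposition 2. Thus, for large $N$, with probability at least $c^N/2$ the disk $B(x_0,s)$ is contained in $\Lambda$, has mass at least $N^{-d}$, and all its points satisfy $m_s\le Ms^{-d}N^{1-d}$. By (8), $\Phi_-(CN^{1-d})\ge e^{-CN}$ for large $N$. Monotonicity of $\Phi_-$ completes the proof. □

3.3. *Many scales.* The curve crosses each scale twice, once on the way in and once on the way out. To separate the scales we explore it from both ends.

LEMMA 7. *There is $\beta_1>0$ such that, in a configuration of size $R$ and for $0<\varepsilon<1$, the part of the curve between its first and last visits to $B(z,\varepsilon R)$ has natural length greater than $\varepsilon^{\beta_1}R^d$ with probability at most $C\varepsilon^{\beta_1}$.*

PROOF. We may assume that $\varepsilon$ is small. Apply (R4) to the curve and to its reversal, and use Koebe's theorem. Outside an event of probability $C\varepsilon^{\beta/2}$, this part lies in $B(z,\sqrt\varepsilon R)$. By Proposition 3, that disk has expected mass at most $C\varepsilon^{d/2}R^d$. Markov's inequality gives the claim with $\beta_1=\min(\beta/2,d/4)$. □

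PROPOSITION 4. *For each $\eta\in(0,1]$ there is $\delta_\eta>0$ with the following property. Let $0<\delta\le\min(\delta_\eta,x)$. In any configuration, let $S$ be a set of at least $\delta^{-1-\eta}$ radii of the form $2^{-n}$, all $(\eta/2)$-admissible.*

(i) *If $\Phi_-(x)\ge\delta$, then $P^*(m_s>(1+\eta)x\text{ for all }s\in S)\le5\delta$.*

(ii) *If $\Phi_+(x)\ge\delta$, then $P^*(u_s<x/(1+\eta)\text{ for all }s\in S)\le5\delta$.*

PROOF. Throughout, $\delta$ is small in terms of $\eta$. Extract from $S$ radii $s_1>\dots>s_N$ with
$$s_{j+1}\le\delta^{3/\beta_1}s_j,\qquad N\ge\delta^{-1-\eta/2}.$$
Put $s_{N+1}=\delta^{3/\beta_1}s_N$ and $R_j=s_j/\sigma_{\eta/2}$.

At stage $1$, reveal the curve until the size is $R_1$. To pass from stage $j$ to stage $j+1$, first reveal the remainder from its initial end until the size is $e^2R_{j+1}$. Then reveal it from its terminal end until the size is $R_{j+1}$. Let $\mathcal G_j$ be the information available at stage $j$. By (R2), given $\mathcal G_j$, the remainder is two-sided radial SLE in a configuration of size $R_j$. Its domain contains $B(z,s_j)$, and $s_j$ is $(\eta/2)$-admissible for it.

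The distance from $z$ to the boundary lies between a quarter of the size and the size. As $e^2>4$, each of the two pieces revealed between stages $j$ and $j+1$ visits $B(z,e^2R_{j+1})$. Let $V_j$ be $s_j^{-d}$ times the natural length of the remainder at stage $j+1$. Lemma 7, applied at stage $j$ with $\varepsilon=e^2R_{j+1}/R_j$, gives
$$P^*(V_j>\delta^2\mid\mathcal G_j)\le\delta^2.$$
Let $X_j'$ be the density $X_{s_j}$ computed using only the part revealed by stage $j+1$. It is $\mathcal G_{j+1}$-measurable, and
$$X_j'\le X_{s_j}\le X_j'+V_j.$$

For (ii), let $\mathcal A_j=\{X_j'\ge x/(1+\eta)\}$. Since $\delta^2\le\delta x$, this event contains $\{u_{s_j}\ge x/(1+\eta/2),\ V_j\le\delta^2\}$. By (6),
$$P^*(\mathcal A_j\mid\mathcal G_j)\ge\delta/4-\delta^2\ge\delta/5.$$
The probability that no $\mathcal A_j$ occurs is at most $e^{-N\delta/5}\le\delta$, which proves (ii).

For (i), let $\mathcal A_j=\{X_j'\le(1+\eta/2)x\}$. By (6), $P^*(\mathcal A_j\mid\mathcal G_j)\ge\delta/4$. On $\mathcal A_j\cap\{V_j\le\delta^2\}$ we have $m_{s_j}\le(1+\eta)x$. The event that $\mathcal A_1,\dots,\mathcal A_{j-1}$ all fail belongs to $\mathcal G_j$ and has probability at most $(1-\delta/4)^{j-1}$. Considering the first $j$ for which $\mathcal A_j$ occurs, we bound the probability in (i) by
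$$(1-\delta/4)^N+\sum_{j\ge1}(1-\delta/4)^{j-1}\delta^2\le5\delta.\qquad\square$$

3.4. *The laws of the iterated logarithm.* Proposition 3 shows that $0<\lambda_\pm<\infty$. We now prove (1). By (R1), it is enough to do so under $P_z^*$ for each $z$.

Let $A^p<\lambda'<\lambda_-$ and $r_n=(1+\eta)^{-n}$. By (6), for large $n$,
$$P_z^*\Big(\mu(B(z,r_n))\le\frac{A\varphi(r_n)}{1+\eta}\Big)\le4(\log1/r_n)^{-\lambda'/A^p},$$
which is summable. By Borel–Cantelli and monotonicity in $r$, the lower limit in (1) is at least $A(1+\eta)^{-1-d}$. Hence it is at least $\lambda_-^{1/p}$. The same argument with $\Phi_+$ shows that the upper limit is at most $\lambda_+^{-1/q}$.

Conversely, let $\lambda_-<\lambda'<A^p$, and take $\eta$ so small that $(1+\eta)\lambda'<A^p$. There is a sequence $x_j\to0$ with $\Phi_-(x_j)\ge\delta_j:=\exp(-\lambda'x_j^{-p})$. Put
$$N_j=\exp((A/x_j)^p),\qquad S_j=\{2^{-n}:N_j/2\le n\le N_j\}.$$
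For large $j$ we have $\#S_j\ge\delta_j^{-1-\eta}$, and $x_js^d\le A\varphi(s)$ for $s\in S_j$. By Proposition 4(i), with probability tending to $1$, some $s\in S_j$ satisfies $\mu(B(z,s))\le(1+\eta)A\varphi(s)$. So the lower limit is almost surely at most $(1+\eta)A$, and hence at most $\lambda_-^{1/p}$.

For the upper limit, take $(1+\eta)\lambda_+<(1+\eta)\lambda'<A^{-q}$ and $x_j\to\infty$ with $\Phi_+(x_j)\ge\delta_j:=\exp(-\lambda'x_j^q)$. Put $N_j=\exp((x_j/A)^q)$ and define $S_j$ as above. Now $x_js^d\ge Ah(s)$ on $S_j$, and Proposition 4(ii) shows that the upper limit is at least $A/(1+\eta)$. This proves (1).

**4. Measures of the trace.** A locally finite Borel measure in the plane is inner regular. It therefore suffices to prove upper bounds on compact sets $F\subset\gamma\cap B(0,R)$, for each integer $R$. In Theorem 2 we let $A$ tend to the critical value along a sequence, which also covers the values $0$ and $\infty$.

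4.1. *Packing measure in an arbitrary gauge.* Let $A<c_{\mathcal P}(\psi)$. By Lemma 2, for infinitely many $\ell$ there is a set $S_\ell$ of at least $e^{\ell/2}$ integers $n\ge\ell$ with $\psi_n\ge A\ell^{-1/p}$. By Proposition 3, $\Phi_-(C\ell^{-1/p})\ge e^{-\ell/4}$ for large $\ell$. Apply Proposition 4(i) with $\eta=1$ and $\delta=e^{-\ell/4}$. With $P_z^*$-probability tending to $1$, some $n\in S_\ell$ satisfies
$$\mu(B(z,2^{-n}))\le2C\psi(2^{-n})/A.$$
By (R1) and Lemma 1(i), $\mathcal P^\psi(E\cap\gamma)\ge A\mu(E)/(3C)$.

Now let $A>c_{\mathcal P}(\psi)$, so that $\psi_n\to0$. For a small constant $c_2=c_2(\kappa)$, Corollary 1 gives
$$E\sum_n\psi(2^{-n})N(2^{-n},c_2\psi_n/A)\le C_R\sum_n\psi_n\big(e^{-(A/\psi_n)^p}+2^{-n(d-1)}\big)<\infty.$$
The series on the left is thus almost surely finite. In a packing of $\gamma\cap B(0,R)$, consider the disks of radius $r\in(2^{-n-1},2^{-n}]$. All but $N(2^{-n},c_2\psi_n/A)$ of them have mass greater than $c_2\psi(r)/A$. Hence there is a random function $\omega(\rho)$, tending to $0$ with $\rho$, such that every $\rho$-packing of $\gamma\cap B(0,R)$ satisfies
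$$\sum_i\psi(r_i)\le\frac A{c_2}\sum_i\mu(B(x_i,r_i))+\omega(\rho).\tag{9}$$
For a packing of $F$, the sum on the right is at most $\mu(F^\rho)$. Letting $\rho\to0$ gives $\mathcal P_0^\psi(F)\le A\mu(F)/c_2$. This proves the first line of Theorem 2.

4.2. *The exact packing measure.* Put $\vartheta=\lambda_-^{1/p}$. By (1) and Lemma 1(i), $\mathcal P^\varphi(E\cap\gamma)\ge\mu(E)/\vartheta$ for every Borel set $E$.

For the converse, fix $\eta\in(0,1)$ and let
$$E_\rho=\{y\in B(0,R+1):\mu(B(y,r))<(1-\eta)\vartheta\varphi(r)\text{ for some }r\le\rho\}.$$
By (1), $\mu(E_\rho)\to0$ as $\rho\to0$. In a $\rho$-packing of $F$, call $B(x_i,r_i)$ *light* if its mass is less than $(1-\eta)\vartheta\varphi((1-\eta)r_i)$. The other disks satisfy
$$\sum_{\text{not light}}\varphi((1-\eta)r_i)\le\frac{\mu(F^\rho)}{(1-\eta)\vartheta}.$$

If $B(x_i,r_i)$ is light, then $B(x_i,\eta r_i)\subset E_\rho$, because each point $y$ of this smaller disk has $B(y,(1-\eta)r_i)\subset B(x_i,r_i)$. Since $c_{\mathcal P}(\varphi)=1$, we may apply (9) to the smaller disks:
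$$\sum_{\text{light}}\varphi(\eta r_i)\le C\mu(E_\rho)+\omega(\rho)\longrightarrow0.$$
As $\varphi(tr)/\varphi(r)\to t^d$ when $r\to0$, the two estimates give
$$\mathcal P_0^\varphi(F)\le(1-\eta)^{-d-1}\mu(F)/\vartheta.$$
Letting $\eta\to0$ proves Theorem 1, with $c_\kappa=\lambda_-^{-1/p}$.

4.3. *Hausdorff measure in an arbitrary gauge.* Let $A<c_{\mathcal H}(\psi)$, so that $\psi_n\to\infty$. By (6) and Proposition 3, for a suitable $C$ and all large $n$,
$$P_z^*(u_{2^{1-n}}\ge C\psi_n/A)\le4e^{-(\psi_n/A)^q}.$$
Borel–Cantelli, (R1) and Lemma 1(ii) give $\mathcal H^\psi(E\cap\gamma)\ge2^{-d}A\mu(E)/C$.

Now let $A>c_{\mathcal H}(\psi)$. We use the classical covering by dense disks and a small remainder [4]. By Lemma 2, for infinitely many $\ell$ there is a finite set $S_\ell$ of at least $e^{\ell/2}$ integers $n\ge\ell$ with $\psi_n\le A\ell^{1/q}$. Choose $c_3$ so that $\Phi_+(2c_3\ell^{1/q})\ge e^{-\ell/4}$ for large $\ell$.

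For $n\in S_\ell$, put $r_n=2^{-n-4}$ and call $B(z,r_n)$ *thick* if $m_{r_n}(z)\ge c_3\ell^{1/q}$. A thick disk has mass at least $c\psi(2^{-n})/A$. Let $O_\ell$ be the set of points of $B(0,R+1)$ which are not centers of thick disks. Since $u_r\le m_r$, Proposition 4(ii) gives $P_z^*(z\in O_\ell)\le5e^{-\ell/4}$ whenever $\operatorname{Im}z\ge C2^{-\ell}$. By (R1) and the formula for $G$,
$$E[\mu(O_\ell)]\le C_R\big(e^{-\ell/4}+2^{-\ell(d-1)}\big).\tag{10}$$

Let $T$ be the union of the thick disks which meet $F$. The $5r$-covering lemma selects disjoint ones whose fivefold enlargements cover $T$. An enlarged disk of index $n$ has diameter less than $2^{-n}$. Therefore
$$\mathcal H^\psi_{2^{-\ell}}(T)\le CA\,\mu(F^{2^{-\ell}}).$$

It remains to cover $F\setminus T$. Let $n_*=\max S_\ell$ and $r=r_{n_*}$. If $x\in F\setminus T$, then $B(x,r)\subset O_\ell$, since a thick disk centered in $B(x,r)$ would contain $x$. Take a maximal family of disjoint disks of radius $r$ centered in $F\setminus T$. Separating those of mass at most $r^d/\ell$ from the others, we see that it has at most
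$$N(r,1/\ell)+\ell r^{-d}\mu(O_\ell)$$
members. The doubled disks cover $F\setminus T$, and each costs at most $\psi(2^{-n_*})\le CA\ell^{1/q}r^d$. Hence
$$\mathcal H^\psi_{2^{-\ell}}(F\setminus T)\le CA\ell^{1/q}\big(r^dN(r,1/\ell)+\ell\mu(O_\ell)\big).$$
The right side does not depend on $F$. Its expectation tends to $0$, by Corollary 1 and (10), so it tends to $0$ almost surely along a subsequence. Thus $\mathcal H^\psi(F)\le CA\mu(F)$ for all $F$ simultaneously. This completes the proof of Theorem 2.

4.4. *The Hausdorff constant.* By [26, Theorem 1.1], the restriction of $\mathcal H^h$ to $\gamma$ is almost surely $C_\kappa\mu$, for a deterministic $C_\kappa\in(0,\infty)$. Lemma 1(iii) then says that $\limsup_{r\to0}U(z,r)/h(r)=1/C_\kappa$ for $\mu$-a.e. $z$. Comparison with (1) gives $C_\kappa=\lambda_+^{1/q}$, and Theorem 3 is proved.

**5. Packing measure of the boundary.** We prove Theorem 4. Let $\kappa>4$ and $\hat\kappa=16/\kappa$, so that $\hat\varphi$ is the gauge of Theorem 1 for SLE$_{\hat\kappa}$. We use duality in the following form ([23, Section 6]; see also [5]). If $\tau_x$ is the swallowing time of a real point $x\ne0$, then $\partial K_{\tau_x}\cap\mathbb H$ is a crosscut of $\mathbb H$. Given one of its endpoints, it is an SLE$_{\hat\kappa}(\underline\rho)$ curve with real force points.

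Call an arc *regular* if it carries a finite $(1+2/\kappa)$-dimensional Minkowski content measure, positive on nontrivial subarcs, and if the restriction of $\mathcal P^{\hat\varphi}$ to it is $c_{\hat\kappa}$ times that measure. By Theorem 1, compact arcs of SLE$_{\hat\kappa}$ are regular.

A conformal map $f$ defined near an arc multiplies both measures by $|f'|^{1+2/\kappa}$. For the packing measure, this follows by cutting the arc into pieces on which $f$ is nearly a similarity and using the regular variation of $\hat\varphi$. So conformal maps preserve regularity.

The driving function of the crosscut does not meet the force points strictly between its initial and final times. Map out a short initial segment. By Girsanov's theorem and localization, the remaining curve, on compact time intervals, is absolutely continuous with respect to SLE$_{\hat\kappa}$. Thus, almost surely, for all rational $x\ne0$, every compact subarc of $\partial K_{\tau_x}\cap\mathbb H$ is regular.

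Now fix an interval $I$ with rational endpoints. Work on the event that $I\subset(-\infty,W_t)$ and $g_t^{-1}(I)\subset\mathbb H$, and let $x$ be a rational point to the right of $K_t$. Since $\kappa>4$, given $\mathcal F_t$, the image of the future under $g_t$ has positive probability of swallowing $g_t(x)$ before touching $(-\infty,\max I]$ [19]. When it does, $g_t^{-1}(I)$ is a subarc of $\partial K_{\tau_x}\cap\mathbb H$, and so it is regular. But regularity of $g_t^{-1}(I)$ is determined by $\mathcal F_t$, so it holds almost surely on our event.

Intervals to the right of $W_t$ are treated symmetrically. Every interval in Theorem 4 is contained in a rational one of the same kind, which concludes the proof. □

REMARK. The Girsanov argument also applies to the right boundary of a Brownian excursion in $\mathbb H$, which is an SLE$_{8/3}(2/3)$ curve [12]. Its compact arcs in $\mathbb H$ therefore have positive and finite packing measure in the gauge $r^{4/3}(\log\log1/r)^{-1/3}$.

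## REFERENCES

[1] ALBERTS, T. and KOZDRON, M. J. (2008). Intersection probabilities for a chordal SLE path and a semicircle. *Electron. Commun. Probab.* **13**.

[2] BEFFARA, V. (2004). Hausdorff dimensions for SLE$_6$. *Ann. Probab.* **32** 2606–2629.

[3] BEFFARA, V. (2008). The dimension of the SLE curves. *Ann. Probab.* **36** 1421–1452.

[4] CIESIELSKI, Z. and TAYLOR, S. J. (1962). First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path. *Trans. Amer. Math. Soc.* **103**.

[5] DUBÉDAT, J. (2009). Duality of Schramm–Loewner evolutions. *Ann. Sci. Éc. Norm. Supér.* **42**.

[6] FEDERER, H. (1969). *Geometric Measure Theory.* Springer.

[7] FIELD, L. S. (2016). Two-sided radial SLE and length-biased chordal SLE. arXiv:1601.03374.

[8] GARBAN, C., ROHDE, S. and SCHRAMM, O. (2008). Continuity of the SLE trace in simply connected domains. arXiv:0810.4327.

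[9] HOLDEN, N. and YUAN, Y. (2022). Regularity of the Schramm–Loewner evolution: Up-to-constant variation and modulus of continuity. arXiv:2211.15609.

[10] LAWLER, G. F. (2013). Continuity of radial and two-sided radial SLE$_\kappa$ at the terminal point. *Contemp. Math.* **590** 101–124.

[11] LAWLER, G. F. and REZAEI, M. A. (2015). Minkowski content and natural parameterization for the Schramm–Loewner evolution. *Ann. Probab.* **43** 1082–1120.

[12] LAWLER, G. F., SCHRAMM, O. and WERNER, W. (2003). Conformal restriction: The chordal case. *J. Amer. Math. Soc.* **16**.

[13] LAWLER, G. F. and ZHOU, W. (2013). SLE curves and natural parametrization. *Ann. Probab.* **41** 1556–1584.

[14] LE GALL, J.-F. and TAYLOR, S. J. (1987). The packing measure of planar Brownian motion. In *Seminar on Stochastic Processes, 1986.* Birkhäuser.

[15] MATTILA, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces.* Cambridge Univ. Press.

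[16] MILLER, J. and SHEFFIELD, S. (2016). Imaginary geometry III: Reversibility of SLE$_\kappa$ for $\kappa\in(4,8)$. *Ann. of Math.* **184**.

[17] OPENAI (2026). An explicit exact Hausdorff gauge for SLE. Preprint, github.com/openai/math.

[18] REZAEI, M. A. (2018). Hausdorff measure of SLE curves. *Stochastic Process. Appl.* **128**.

[19] ROHDE, S. and SCHRAMM, O. (2005). Basic properties of SLE. *Ann. of Math.* **161** 883–924.

[20] SCHRAMM, O. (2000). Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* **118**.

[21] TAYLOR, S. J. and TRICOT, C. (1985). Packing measure, and its evaluation for a Brownian path. *Trans. Amer. Math. Soc.* **288**.

[22] ZHAN, D. (2008). Reversibility of chordal SLE. *Ann. Probab.* **36**.

[23] ZHAN, D. (2008). Duality of chordal SLE, II. arXiv:0803.2223.

[24] ZHAN, D. (2015). Decomposition of Schramm–Loewner evolution along its curve. arXiv:1509.05015.

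[25] ZHAN, D. (2017). SLE loop measures. arXiv:1702.08026.

[26] ZHAN, D. (2026). An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066.

[27] ZHAN, D. (2026). Exponential integrability of SLE Minkowski content. arXiv:2611.34878.
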